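\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\half}{\frac12}
\newcommand{\F}{\mathrm F}
\newcommand{\aF}{\overline{\mathrm F}}
\newcommand{\tn}[1]{\vert\kern-.25ex\vert\kern-.25ex\vert#1\vert\kern-.25ex\vert\kern-.25ex\vert}
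\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\title{The Klein--Gordon Resolvent on Asymptotically Stationary Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Klein--Gordon operator as an operator on square integrable functions on spacetime. If its classical Hamiltonian has finite total variation in time, we prove that it is essentially self-adjoint. If the Hamiltonian is also stable in the far past and future, the boundary values of the resolvent at zero exist and are the in-out Feynman and anti-Feynman propagators. This proves a conjecture of Derezi\'nski and Siemssen. We need no rate of convergence, no bounds on spatial derivatives, and no compactness or flatness of the Cauchy surface. A weighted version covers zero mass. We also determine how much variation can be allowed. Let $\gamma(t)$ be the exponential of the variation up to time $t$. The sharp conditions are boundedness of $\gamma$ for the limit of the resolvent, divergence of $\int^\infty\mathrm dt/(t\gamma)$ for self-adjointness, and divergence of $\int^\infty\mathrm dt/\gamma$ for self-adjointness with coefficients that are smooth in time.
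\end{abstract}

\section{Introduction}

The Laplacian of a complete Riemannian manifold is essentially self-adjoint, and its resolvent singles out a Green function. The Lorentzian versions of these statements are much harder, because the Klein--Gordon operator is neither elliptic nor semibounded. They matter in Quantum Field Theory, where the Feynman propagator is introduced in two ways: through the vacua of the far past and future, and through the $\im\epsilon$ prescription. Derezi\'nski and Siemssen \cite{DS} made the first definition rigorous on asymptotically stationary and stable spacetimes, and conjectured that the second gives the same result. We prove their conjecture, and we find how much time dependence each of its two parts can tolerate.

\subsection{The resolvent on the Minkowski spacetime}

Let $K=\partial_t^2+L$ with $L=-\Delta+m^2$. For $\Im z>0$ the resolvent $(K-z)^{-1}$ has the temporal kernel
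\[
G_z(t,s)=\frac{\im}{2\sqrt{L-z}}\,\e^{-\im|t-s|\sqrt{L-z}}.
\]
Its limit $G^\F$ at $z=0$ contains only positive frequencies for $t>s$ and only negative frequencies for $t<s$. The operators $L^{\frac14}G_{\im\epsilon}(t,s)L^{\frac14}$ are bounded uniformly in $t,s,\epsilon$. If $m=0$ the factors $L^{\frac14}$ cannot be dropped, since $G^\F(t,s)$ is unbounded. All of this will survive in the non-stationary case.

\subsection{The in-out Feynman propagator and the conjecture}

Following \cite{DS}, we work with the \emph{abstract Klein--Gordon operator}\footnote{This is the negative of the operator called $K$ in \cite{DS}. With our sign $K=-\Box+m^2$ in the flat case, and the propagators of \cite{DS} are inverses of $K$.}
\begin{equation}\label{K}
K=L(t)-\bigl(D_t+W^*(t)\bigr)\alpha^{-2}(t)\bigl(D_t+W(t)\bigr),\qquad D_t=-\im\partial_t,
\end{equation}
on $L^2(\RR,\cK)$, where $\cK$ is a Hilbert space. Its \emph{Hamiltonian} is
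\[
H(t)=\begin{bmatrix}L(t)&W^*(t)\\W(t)&\alpha^2(t)\end{bmatrix}.
\]
Suppose that $H(t)$ is constant and stable for large $\pm t$. The main result of \cite{DS} is that the solutions of positive frequency in the future and those of negative frequency in the past form complementary subspaces. This defines an inverse $G^\F$ of $K$, the \emph{in-out Feynman propagator}. Interchanging the frequencies gives $G^{\aF}$.

Conjectures 5.6 and 7.1 of \cite{DS} state that, for a large class of asymptotically stationary and stable operators, $K$ has a distinguished self-adjoint realization, which on a spacetime is the closure of $K$ on test functions, and that for $p>\half$
\begin{equation}\label{conj}
(K-\im\epsilon)^{-1}\to G^\F,\qquad (K+\im\epsilon)^{-1}\to G^{\aF}\qquad(\epsilon\searrow0)
\end{equation}
strongly as operators $\langle t\rangle^{-p}L^2\to\langle t\rangle^pL^2$. Conjecture 5.10 there proposes a formula for the resolvent.

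\subsection{Main results}

Let $c(t)$ bound the logarithmic derivative of the Hamiltonian, as in Assumption~\ref{basic} below, and put
\begin{equation}\label{gamma}
\gamma(t)=\exp\max\Bigl\{\int_0^tc,\ \int_{-t}^0c\Bigr\},\qquad t\ge0.
\end{equation}
We say that $H$ has \emph{finite variation} if $c\in L^1(\RR)$. This is our meaning of asymptotic stationarity. We prove the following.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
Conclusion&Condition&Reference\\\hline
\eqref{conj}, given stability&$\gamma$ is bounded&Thm.~\ref{LAP}\\
essential self-adjointness&$\int^\infty\mathrm dt/(t\gamma(t))=\infty$&Thm.~\ref{ESA}(a)\\
the same, if $\dot H,\ddot H,\dddot H$ are bounded&$\int^\infty\mathrm dt/\gamma(t)=\infty$&Thm.~\ref{ESA}(b)
\end{tabular}
\end{center}

In particular, both parts of the conjecture hold for every operator for which $G^\F$ is constructed in \cite[Sect.~5.4]{DS}. For strongly stable limits finite variation suffices, and \eqref{conj} holds in norm. Prop.~\ref{resolvent} gives the resolvent in the conjectured form, and Thm.~\ref{geo} transfers the results to spacetimes.

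Each of the three conditions is sharp (Thm.~\ref{sharp}). For instance, let $\eta(t)=a/|t|$ for large $|t|$, with $a>0$. The d'Alembertian of the metric $-\mathrm dt^2+(\mathrm dy+\eta(t)\sin(y-t)\,\mathrm dt)^2$ on $\RR\times S^1$ is essentially self-adjoint exactly when $a\le1$.

Two restrictions should be pointed out. We keep the standing hypothesis of \cite{DS} that the lapse is bounded above and below and that $\partial_t$ is uniformly timelike, so horizons and ergoregions are not covered. At zero mass, the limit of the resolvent is obtained only when the Hamiltonian is positive at all times.

\subsection{Comparison with literature}

The stationary case was treated in \cite{DS18}. Earlier, Vainerman \cite{Vai} studied self-adjointness of $\partial_t^2+A-q(t)$ with bounded operators $q(t)$.

The closest results to ours are two theorems on essential self-adjointness. Nakamura and Taira \cite{NT2} assume a compact Cauchy surface and a perturbation of a static metric that is $O(\langle t\rangle^{-1-\mu})$, $\mu>0$, with all derivatives. On a bounded time interval they ask only for a non-trapping condition, which is more general than our hypothesis there. Wrochna and Zeitoun \cite{WZ} allow any complete Cauchy surface, but the perturbation must have compact support in spacetime. Neither paper considers the limit \eqref{conj}. Amar \cite{Amar} constructs Feynman parametrices for exponentially decaying perturbations with compact Cauchy surface. In the survey \cite{DG}, the identification \eqref{conj} on general asymptotically stationary spacetimes is supported only by heuristic arguments.

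Much more is known when the metric becomes flat at infinity in all spacetime directions. Self-adjointness, the limiting absorption principle and Feynman inverses are studied there by microlocal methods in \cite{Vasy,NT1,GW,Tai,JMS,MV}. These results neither contain ours nor follow from them.

Kami\'nski \cite{Kam} showed that global hyperbolicity and geodesic completeness do not imply essential self-adjointness. That an incomplete null geodesic can destroy it was shown for Lorentzian tori in \cite{CL}; see also \cite{Tai2}. Our example on the cylinder uses this mechanism. Our other examples use the resonance of von Neumann and Wigner \cite{NW}.

The proofs use no microlocal analysis. They adapt several classical tools: control by feedback and its duality with observation \cite{Rus}, the trace lemma of Lions and Magenes \cite{LM}, quadratic estimates on interpolation spaces \cite{AMN}, Levinson's argument for dichotomies \cite{Lev}, and Nenciu's adiabatic expansion \cite{Nen}. The framework of Krein spaces is that of \cite{DS}.

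\section{Preliminaries}

In this section we fix the setting and recall what we need from \cite{DS}. Scalar products are antilinear in the first argument. We write $a\simeq b$ if $C^{-1}a\le b\le Ca$.

\subsection{Basic assumption}

Let $\cK$ be a separable Hilbert space and $L_*\ge0$ a self-adjoint operator on it. Set
\[
\cK_\beta=(L_*+1)^{-\beta/2}\cK,\qquad \cW_\lambda=\cK_{\lambda+\half}\oplus\cK_{\lambda-\half},\quad |\lambda|\le\tfrac12.
\]
The norm of $\cW_\lambda$ is $\|\cdot\|_\lambda$. The \emph{charge} $(x|Qy)=(x_1|y_2)+(x_2|y_1)$ puts $\cW_\lambda$ and $\cW_{-\lambda}$ in duality. We regard $H(t)$ as a Hermitian form on $\cW_\half$, so that $B(t)=QH(t)$ maps $\cW_\half$ to $\cW_{-\half}$.

\begin{assumption}\label{basic}
There are $b\ge0$, $\kappa\ge1$ and a function $c\ge0$ with $\sup_s\int_s^{s+1}c<\infty$ such that $H_0(t)=H(t)+(b\oplus0)$ has the following properties.
\begin{enumerate}
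\item $\kappa^{-1}\|x\|_\half^2\le(x|H_0(t)x)\le\kappa\|x\|_\half^2$.
\item $H$ is locally absolutely continuous in norm, and $|(x|\dot H(t)x)|\le c(t)(x|H_0(t)x)$ for almost all $t$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. It consists of the inequalities from which the dynamics is constructed in \cite[Sect.~5.2]{DS}. If $c\in L^1(\RR)$, the limits $H_\pm=H(\pm\infty)$ exist, and we put $B_\pm=QH_\pm$.

For $u\in C(\RR,\cK_1)\cap C^1(\RR,\cK)$, formula \eqref{K} defines a distribution $Ku$ with values in $\cK_{-1}$. We consider $K$ on the domain
\[
\cD_0=\bigl\{u\in C_{\rm c}(\RR,\cK_1)\cap C^1_{\rm c}(\RR,\cK)\ \big|\ Ku\in L^2(\RR,\cK)\bigr\}.
\]
In terms of the Cauchy data $w=(u,-\alpha^{-2}(D_t+W)u)$, the equation $Ku=f$ reads
\begin{equation}\label{system}
(\partial_t+\im B(t))w=(0,\im f).
\end{equation}

\subsection{The evolution}\label{sec:evol}

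We use two facts from \cite[Props.~5.3 and 5.4]{DS}; the second rests on Kato's theorem \cite{Kato}.

First, let $\|x\|^2_{\half,t}=(x|H_0(t)x)$ and let $\|\cdot\|_{-\half,t}$ be the $Q$-dual norm. Then $B_0=QH_0(t)$ is self-adjoint on $\cW_{-\half}$ with domain $\cW_\half$, and $\|B_0x\|_{-\half,t}=\|x\|_{\half,t}$. Hence the interpolated norms are $\|x\|_{\lambda,t}=\||B_0|^{\lambda+\half}x\|_{-\half,t}\simeq\|x\|_\lambda$, and
\[
\|x\|^2_{0,t}=(x|Q\sgn(B_0)x).
\]

Second, $B(t)$ generates an evolution $R(t,s)$. It is strongly continuous on each $\cW_\lambda$ and preserves $Q$. For $x\in\cW_\half$, the function $R(\cdot,s)x$ is the unique solution of $(\partial_t+\im B)w=0$, $w(s)=x$, in $C(\cW_\half)\cap C^1(\cW_{-\half})$.

Inhomogeneous equations are understood through Duhamel's formula. By a \emph{solution in $\cW_\lambda$ with source $f$} we mean a solution $w\in C(\cW_\lambda)$ of \eqref{system} with $f\in L^2_{\rm loc}(\cK)$, and we always write $u=w_1$. Note that $(0,\im f(t))\in\cW_\half$. Solutions $w'$ in $\cW_{-\lambda}$ and $w$ in $\cW_\lambda$ obey Green's formula
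\begin{equation}\label{green}
\ddt(w'|Qw)=\im(u'|f)-\im(f'|u).
\end{equation}
Solutions in $\cW_\half$ obey the energy identity
\begin{equation}\label{energy}
\ddt(w|Hw)=(w|\dot Hw)+2\Re(\dot u|f).
\end{equation}
To justify it, move $bu$ into the source, differentiate $n^2\Re(w|Q(B_0-\im n)^{-1}w)$, and let $n\to\infty$. If $b=0$, then \eqref{energy}, duality and interpolation give
\begin{equation}\label{growth}
\|R(t,s)x\|^2_{\lambda,t}\le \e^{|\int_s^tc|}\,\|x\|^2_{\lambda,s}.
\end{equation}
The substitution $t\to-t$, $w_2\to-w_2$, $W\to-W$ preserves all our assumptions. We therefore often treat only one end of the time axis.

\subsection{Krein spaces}

Let $\cV$ be a Hilbert space with a bounded Hermitian form $Q$. A bounded involution $S$ is \emph{admissible} if it preserves $Q$ and $(x|QSx)\simeq\|x\|^2$. If one exists, $\cV$ is a \emph{Krein space}; $\cW_0$ is an example. A generator $B$ is \emph{stable} if it is similar to an injective self-adjoint operator and $\sgn B$ is admissible. In that case $B$ is self-adjoint for the scalar product $(x|Q\sgn(B)y)$. We call $H_\pm$ \emph{strongly stable} if $(x|H_\pm x)\simeq\|x\|_\half^2$.

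By \cite[Sect.~4.4]{DS}, if $S_1,S_2$ are admissible, then $\Ran(1+S_1)$ and $\Ran(1-S_2)$ are complementary. We also need an elementary bound.

\begin{lemma}\label{angle}
Let $|(x|Qy)|\le\|x\|\|y\|$. If $(x_+|Qx_+)\ge a\|x_+\|^2$ with $a>0$ and $(x_-|Qx_-)\le0$, then $\|x_\pm\|\le C_a\|x_++x_-\|$. The same holds with $-Q$ in place of $Q$.
\end{lemma}
\begin{proof}
With $x=x_++x_-$ we have $a\|x_+\|^2\le\Re(x_+-x_-|Qx)\le(2\|x_+\|+\|x\|)\|x\|$.
\end{proof}

\section{Self-adjointness of the abstract Klein--Gordon operator}

In this section we describe $K^*$ in terms of Cauchy data and prove the following theorem.

\begin{theorem}\label{ESA}
The operator $K$ is densely defined and Hermitian on $\cD_0$. It is essentially self-adjoint if one of the following holds:
\begin{enumerate}
\item[(a)] $\int_1^\infty\frac{\mathrm dt}{t\gamma(t)}=\infty$;
\item[(b)] $H$ is of class $C^3$ in norm, its first three derivatives are bounded, and $\int_1^\infty\frac{\mathrm dt}{\gamma(t)}=\infty$.
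\end{enumerate}
\end{theorem}

Adding a constant to $K$ does not affect the statement, so \emph{we assume $b=0$ in this section}.

\subsection{Steering Cauchy data to zero}

Multiplication by a function of $t$ need not preserve $\cD_0$. The next lemma replaces such cutoffs.

\begin{lemma}\label{control}
Let $s\in\RR$, $0<\ell\le1$ and $x\in\cW_\half$. There is a solution $w$ in $\cW_\half$ on $[s,s+\ell]$, depending linearly on $x$, such that $w(s)=x$, $w(s+\ell)=0$ and
\[
\|u(t)\|+\ell^2\|f(t)\|\le C\|x\|_\half,
\]
with $C$ independent of $s$ and $\ell$.
\end{lemma}
\begin{proof}
Put $s'=s+\ell$, $k=42\kappa$ and $m(t)=k/(s'-t)$, so that $\dot m=m^2/k$. On $[s,s'[$ we solve \eqref{system} with the feedback
\begin{equation}\label{feedback}
f=-m\dot u-m^2u.
\end{equation}
Since $\dot u=-\im(Bw)_1$, this perturbs $B$ by an operator that is bounded on $\cW_\half$, locally uniformly in $t$. Hence the solution exists. Set
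\[
E=(w|Hw)+m^2\|u\|^2,\qquad V=\Im(u|w_2).
\]
Then $\|w_2\|^2$ and $\|\dot u\|^2$ are at most $\kappa E$, and $m|V|\le\half\sqrt\kappa E$. From \eqref{energy} and \eqref{system},
\begin{align*}
\dot E&\le(c+2m/k)E-2m\|\dot u\|^2,\\
\dot V&=2\Im(\dot u|w_2)-m\Re(u|\dot u)-E\le\tfrac92\kappa\|\dot u\|^2-\tfrac12E.
\end{align*}
The function $F=E+mV/(3\kappa)$ satisfies $|F-E|\le E/6$ and
\[
\dot F\le\Bigl(c+\frac{3m}k-\frac m{6\kappa}\Bigr)E=\Bigl(c-\frac4{s'-t}\Bigr)E\le\Bigl(2c-\frac2{s'-t}\Bigr)F.
\]
Since $E(s)\le C\ell^{-2}\|x\|_\half^2$, we get $E(t)\le C\ell^{-4}(s'-t)^2\|x\|_\half^2$. Thus $w(t)\to0$ as $t\to s'$. The bounds follow from $\|u\|^2\le E/m^2$ and $\|f\|^2\le Cm^2E$.
\end{proof}

We call $w$, extended by zero to later times, the \emph{null control} of $x$ at $s$. Its length $\ell$ is $1$ unless stated otherwise. By time reversal there are also null controls towards the past.

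\subsection{The adjoint}

\begin{proposition}\label{adjoint}
\begin{enumerate}
\item $\cD_0$ is dense and $K$ is Hermitian on it.
\item Every solution in $\cW_{-\half}$ satisfies
\begin{equation}\label{observe}
\|w(s)\|^2_{-\half}\le C\int_s^{s+1}\bigl(\|u\|^2+\|f\|^2\bigr)\dif t.
\end{equation}
\item If $u\in\cD(K^*)$, then $u=w_1$ for a solution $w$ in $\cW_{-\half}$ with source $K^*u$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Hermiticity follows from \eqref{green}. Let $x\in\cW_\half$. Restrict $R(\cdot,0)x$ to a bounded interval $J$ and continue it on both sides by null controls of length $\ell$. The first component belongs to $\cD_0$, and it tends to $1_J(R(\cdot,0)x)_1$ in $L^2$ as $\ell\to0$. So if $f\perp\cD_0$, then $((R(t,0)x)_1|f(t))=0$ for almost all $t$ and all $x$ in a countable dense set. Since $R(t,0)$ is invertible on $\cW_\half$, we get $f=0$.

(2) Let $w'$ be the null control of $x$ at $s$. By \eqref{green},
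\begin{equation}\label{data}
(x|Qw(s))=-\im\int_s^{s+1}\bigl((u'|f)-(f'|u)\bigr)\dif t.
\end{equation}
Now apply Lemma~\ref{control} and take the supremum over $\|x\|_\half\le1$.

(3) Put $f=K^*u$ and \emph{define} $w(s)\in\cW_{-\half}$ by \eqref{data}. Let $w'$ be any solution in $\cW_\half$ on $[s',s]$. We can steer $w'(s')$ to zero in two ways: by its null control at $s'$, or by $w'$ followed by the null control at $s$. The first component of the difference, extended by zero, lies in $\cD_0$. The definition of $K^*$ therefore gives
\[
(w'(s)|Qw(s))-(w'(s')|Qw(s'))=\im\int_{s'}^s\bigl((u'|f)-(f'|u)\bigr)\dif t.
\]
For $f'=0$ this is Duhamel's formula for $w$, so $w$ is a solution with source $f$. Comparing with \eqref{green} for arbitrary $f'$ shows that $w_1=u$.
\end{proof}

\subsection{Rough coefficients}

It suffices to prove that $\Im(u|K^*u)=0$ on $\cD(K^*)$.

\begin{proof}[Proof of Thm.~\ref{ESA}(a)]
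Let $u\in\cD(K^*)$ and $f=K^*u$, and take $w$ from Prop.~\ref{adjoint}. By \eqref{observe}, $w\in L^2(\RR,\cW_{-\half})$. Put $y(t)=R(0,t)w(t)$. Its derivative $\dot y=R(0,t)(0,\im f)$ takes values in $\cW_\half$, and $(y|Q\dot y)=\im(u|f)$. Hence $d=y(T)-y(-T)$ belongs to $\cW_\half$, and
\[
-2\Im\int_{-T}^T(u|f)\dif t=2\Re(y(-T)|Qd)+(d|Qd)=\Re\bigl(y(T)+y(-T)\big|Qd\bigr).
\]
By \eqref{growth}, the modulus of the right-hand side is at most $CT\gamma(T)h(T)$, where
\[
h(T)=\bigl(\|w(T)\|_{-\half}+\|w(-T)\|_{-\half}\bigr)\cdot\frac1T\int_{-T}^T\|f\|\dif t.
\]
Both factors are in $L^2(\RR_+)$, the second by Hardy's inequality. So $h$ is integrable, and (a) forces $\liminf_{T\to\infty}T\gamma(T)h(T)=0$. Thus $\Im(u|f)=0$ in $L^2(\RR,\cK)$.
\end{proof}

\subsection{Square integrable solutions have finite charge}

The next proposition gains half a derivative over \eqref{observe}. Its first case will be needed for the resolvent, and its second case gives Thm.~\ref{ESA}(b).

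\begin{proposition}\label{trace}
Suppose that $c\in L^1(\RR)$, or that condition (b) holds and $s\ge0$. Let $w$ be a solution in $\cW_{-\half}$ with $u$ and $f$ square integrable on $[s,\infty[$. Then $w$ is a solution in $\cW_0$, and
\begin{equation}\label{traceineq}
\|w(s)\|_0^2\le C\int_s^\infty\bigl(\|u\|^2+\|f\|^2\bigr)\dif t.
\end{equation}
In particular $w(t)\to0$ in $\cW_0$ as $t\to\infty$.
\end{proposition}
\begin{proof}
By \eqref{observe}, it is enough to bound $\|w(s)\|^2_0$ by a multiple of
\[
\|w(s)\|_{-\half}^2+\int_s^\infty\bigl(\|w\|_{-\half}^2+\|f\|^2\bigr)\dif t.
\]

\emph{Finite variation.} By \eqref{growth}, $y(t)=R(s,t)w(t)$ satisfies $\|y\|_{-\half}\le C\|w\|_{-\half}$ and $\|\dot y\|_\half\le C\|f\|$. Let $p_n=1_{[0,n]}(L_*)$ act on both components. Then $\|p_ny\|_0^2$ is integrable on $[s,\infty[$, so
\[
\|p_ny(s)\|_0^2\le2\int_s^\infty|(p_ny|p_n\dot y)_0|\dif t\le2\int_s^\infty\|y\|_{-\half}\|\dot y\|_\half\dif t.
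\]
Let $n\to\infty$.

\emph{Condition (b), Step 1.} We construct an almost conserved quantity. Put $r=(B(t)-\im\tau)^{-1}$ for $\tau\in\RR$, and $B'=D_tB$, $B''=D_t^2B$. By the spectral theorem, $r$ is $O(\langle\tau\rangle^{-1})$ on each $\cW_\lambda$, $O(\langle\tau\rangle^{-\half})$ from $\cW_{-\half}$ to $\cW_0$, and $O(1)$ from $\cW_{-\half}$ to $\cW_\half$. Define
\[
r_1=-rD_tr=r^2B'r,\qquad r_2=-rD_tr_1=r^2B'r^2B'r+2r^3B'rB'r-r^3B''r.
\]
Then $r_1$ is $O(\langle\tau\rangle^{-2})$ on $\cW_{\pm\half}$ and $O(\langle\tau\rangle^{-\frac32})$ from $\cW_{-\half}$ to $\cW_0$. Both $r_2$ and $D_tr_2$ are $O(\langle\tau\rangle^{-2})$ from $\cW_{-\half}$ to $\cW_\half$. Using $\partial_\tau r=\im r^2$, we find for $a=r+r_1+r_2$ that
\[
D_ta+[B,a]=D_tr_2+\im\partial_\tau Y,\qquad Y=rB'+r^2B'rB'-\tfrac12r^2B''.
\]
Here $Y$ is $O(\langle\tau\rangle^{-1})$ from $\cW_\half$ to $\cW_{-\half}$.

The operators $A_n=\frac1\pi\int_{-n}^na\dif\tau$ are uniformly bounded on $\cW_{\pm\half}$. They converge strongly to $A=\sgn B+A'$, where $A'$ is bounded from $\cW_{-\half}$ to $\cW_0$. Hence
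\[
\Re(x|QAx)\ge C^{-1}\|x\|_0^2-C\|x\|_{-\half}^2.
\]
For a solution $v$ in $\cW_\half$ with source $f$, and $g=(0,\im f)$, we have
\[
\ddt(v|QA_nv)=\im\bigl(v\big|Q(D_tA_n+[B,A_n])v\bigr)+(g|QA_nv)+(v|QA_ng).
\]
Integrate over $[s,T]$ and let $n\to\infty$. The contribution of $Y$ disappears. If $v(T)=0$, we obtain
\begin{equation}\label{apriori}
\|v(s)\|_0^2\le C\|v(s)\|_{-\half}^2+C\int_s^T\bigl(\|v\|_{-\half}^2+\|f\|^2\bigr)\dif t.
\end{equation}

\emph{Step 2.} Let $\gamma_+(t)=\exp\int_0^tc$ and $\sigma(T)=\int_0^T\mathrm dt/\gamma_+$. By (b), $\sigma(T)\to\infty$, so $(\log\sigma)'=1/(\gamma_+\sigma)$ is not integrable at infinity. Since $\|w\|^2_{-\half}$ is integrable there, we can choose $T_n\to\infty$ with
\[
\gamma_+(T_n)\sigma(T_n)\|w(T_n)\|^2_{-\half}\to0.
\]
By \eqref{growth}, $\|R(t,T_n)w(T_n)\|_{-\half}^2\le C\gamma_+(T_n)\gamma_+(t)^{-1}\|w(T_n)\|^2_{-\half}$ for $0\le t\le T_n$. So this quantity tends to zero, both at $t=s$ and after integration over $[s,T_n]$. The function $v_n=w-R(\cdot,T_n)w(T_n)$ is a solution in $\cW_\half$ with source $f$ that vanishes at $T_n$. Apply \eqref{apriori} to $v_n$ and use the lower semicontinuity of $\|\cdot\|_0$ on $\cW_{-\half}$.
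\end{proof}

\begin{proof}[Proof of Thm.~\ref{ESA}(b)]
If $u\in\cD(K^*)$, its Cauchy data tend to zero in $\cW_0$ at both ends. Integrating \eqref{green} with $w'=w$ gives $\Im(u|K^*u)=0$.
\end{proof}

\section{The resolvent and the Feynman inverse}

In this section $H$ has finite variation, $b$ is arbitrary, and $K$ denotes the self-adjoint closure. For use on spacetimes we allow a weight in front of the spectral parameter. Let $\rho(t)$ be self-adjoint operators on $\cK$ with $\kappa^{-1}\le\rho\le\kappa$, absolutely continuous in norm, with $\|\dot\rho\|\le c$. The case of \eqref{conj} is $\rho=1$. Since $\rho^{-\half}K\rho^{-\half}$ is self-adjoint, $K-z\rho$ is invertible for $z\notin\RR$. Set
\[
P=\rho\oplus0,\qquad Z=QP,\qquad B_z=B-zZ.
\]
As $Z$ is bounded from $\cW_{-\half}$ to $\cW_\half$, the generator $B_z$ defines an evolution $R_z(t,s)$ on each $\cW_\lambda$. If $(\partial_t+\im B_z)v=g$ in $\cW_0$, then
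\begin{equation}\label{charge}
\ddt(v|Qv)=-2\Im z\,(v|Pv)+2\Re(v|Qg).
\end{equation}

\subsection{The kernel of the resolvent}

For $\Im z>0$, let $\cZ_{\pm,z}(s)$ be the space of $x\in\cW_0$ for which $(R_z(\cdot,s)x)_1$ is square integrable near $\pm\infty$.

\begin{proposition}\label{resolvent}
The spaces $\cZ_{+,z}(s)$ and $\cZ_{-,z}(s)$ are closed and complementary. For $x\in\cZ_{\pm,z}(s)$ we have $\pm(x|Qx)\ge0$, and $R_z(t,s)x\to0$ as $t\to\pm\infty$. Let $\Lambda_z^{(\pm)}(s)$ be the corresponding projections, and put
\begin{equation}\label{Ez}
E_z(t,s)=\theta(t-s)R_z(t,s)\Lambda_z^{(+)}(s)-\theta(s-t)R_z(t,s)\Lambda_z^{(-)}(s).
\end{equation}
Then $G_z(t,s)=\im E_{z,12}(t,s)$ is the temporal kernel of $(K-z\rho)^{-1}$ on compactly supported functions.
\end{proposition}
\begin{proof}
Let $x\in\cZ_{+,z}(s)$ and $w=R_z(\cdot,s)x$. This is a solution for $K+b$ with source $(b+z\rho)u$. By Prop.~\ref{trace} it tends to zero, and with \eqref{charge} we get
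\[
(x|Qx)=2\Im z\int_s^\infty(u|\rho u)\dif t\ge C_z^{-1}\|x\|_0^2.
\]
The identity and Fatou's lemma show that $\cZ_{+,z}(s)$ is closed. The same argument applies to $\cZ_{-,z}(s)$ with the opposite sign. By Lemma~\ref{angle}, the sum of the two spaces is direct and closed.

The sum contains every $x\in\cW_\half$. Indeed, the null control of $x$ at $s$ solves $(\partial_t+\im B_z)w'=(0,\im f')$ for $t>s$, with some $f'\in L^2$ supported in $[s,s+1]$. Let $w''$ be the Cauchy data of $(K-z\rho)^{-1}f'$, which lie in $\cW_0$ by Props.~\ref{adjoint} and \ref{trace}. Then $w''(s)\in\cZ_{-,z}(s)$ and $x-w''(s)\in\cZ_{+,z}(s)$.

Finally, let $f$ have compact support. The function $\int E_z(t,s)(0,\im f(s))\dif s$ and the Cauchy data of $(K-z\rho)^{-1}f$ solve the same equation. Both lie in $\cZ_{\pm,z}(t)$ for large $\pm t$, so they coincide.
\end{proof}

These estimates depend on $z$. To make them uniform we need stability.

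\subsection{Stability and the limiting absorption principle}

\begin{assumption}\label{stable}
We have $c\in L^1(\RR)$, and there is $T\ge0$ such that for $|t|\ge T$
\[
H(t)\ge0,\qquad |(x|\dot H(t)x)|\le c(t)(x|H(t)x).
\]
Moreover, one of the following holds:
\begin{enumerate}
\item[(A)] $B_+$ and $B_-$ are stable on $\cW_0$;
\item[(B)] $T=0$, $L_*$ is injective, and $(x|H(0)x)\simeq\|L_*^\half x_1\|^2+\|x_2\|^2$.
\end{enumerate}
\end{assumption}

Case (A) contains the setting of \cite[Sect.~5.4]{DS}, where $H(t)=H_\pm$ for $\pm t\ge T$. After multiplying $c$ by a constant, it also contains every $H$ of finite variation with strongly stable limits. Case (B) describes zero mass.

Put $N=(L_*+1)^{\frac14}$ in case (A) and $N=L_*^{\frac14}$ in case (B). Let $\cV$ be the Krein space with norm $(\|Nx_1\|^2+\|N^{-1}x_2\|^2)^\half$. In case (A) it is $\cW_0$.

\begin{proposition}\label{inout}
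Under Assumption~\ref{stable}, $R(t,s)$ acts on $\cV$ and is uniformly bounded there, and $B_\pm$ are stable on $\cV$. With $S_\pm=\sgn B_\pm$, the limits
\[
S_\pm(t)=\lim_{\tau\to\pm\infty}R(t,\tau)S_\pm R(\tau,t)
\]
exist in norm and are admissible involutions.
\end{proposition}

Thus $\Ran(1+S_+(s))$ and $\Ran(1-S_-(s))$ are complementary. Let $\Lambda^{\F(+)}(s)$ and $\Lambda^{\F(-)}(s)$ be the corresponding projections. Define $E^\F$ by \eqref{Ez}, with $R$ and $\Lambda^{\F(\pm)}$ in place of $R_z$ and $\Lambda_z^{(\pm)}$, and set $G^\F=\im E_{12}^\F$. Replacing $S_\pm$ by $-S_\pm$ gives $G^{\aF}$. When $H$ is constant for large $\pm t$, these are the definitions of \cite{DS}.

\begin{theorem}\label{LAP}
Suppose that Assumption~\ref{stable} holds, and let $p>\half$.
\begin{enumerate}
\item The operators $NG_{\im\epsilon}(t,s)N$ on $\cK$ are bounded uniformly in $0<\epsilon\le1$ and $t\ne s$. As $\epsilon\searrow0$ they converge strongly to $NG^\F(t,s)N$.
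\item As operators from $L^1(\RR,\cK)$ to $\langle t\rangle^pL^2(\RR,\cK)$,
\[
N(K-\im\epsilon\rho)^{-1}N\to NG^\F N,\qquad N(K+\im\epsilon\rho)^{-1}N\to NG^{\aF}N
\]
strongly. In particular \eqref{conj} holds in case (A).
\item If $H_\pm$ are strongly stable, the convergence in (1) is in norm, and that in (2) is in the norm of operators $\langle t\rangle^{-p}L^2\to\langle t\rangle^pL^2$.
\end{enumerate}
\end{theorem}

Prop.~\ref{inout} and Thm.~\ref{LAP} are proved in the rest of this section. From now on
\[
z\in\{\im\mu,-\mu\},\qquad0<\mu\le1,
\]
and constants do not depend on $z$. We write $\delta(t)=\int_{|t'|\ge|t|}c(t')\dif t'$.

\subsection{Norms adapted to the spectral parameter}

For $|t|\ge T$, including $t=\pm\infty$, the form $H(t)+\mu P(t)$ is coercive. Let $\|\cdot\|_{\lambda,\mu}$ be the norms built from it as in Subsect.~\ref{sec:evol}. By Gronwall's inequality, those belonging to different $t$ in the same half-line are uniformly equivalent.

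Define a $Q$-preserving isomorphism $U_\mu:\cW_0\to\cV$ as follows. In case (A) let $U_\mu=1$. In case (B) let
\[
U_\mu=\Theta_\mu^{-1}\oplus\Theta_\mu,\qquad\Theta_\mu=\bigl(L_*(L_*+\mu)^{-1}\bigr)^{\frac14}.
\]
We write $\tn x=\|U_\mu x\|_\cV$, and use the same symbol for the operator norm. A hat denotes conjugation by $U_\mu$, as in $\hat R_z=U_\mu R_zU_\mu^{-1}$.

\begin{lemma}\label{norms}
\begin{enumerate}
\item $\|x\|_{0,\mu}\simeq\tn x$.
\item $\tn{R_{-\mu}(t,s)}\le C$ if $t,s\ge T$ or $t,s\le-T$.
\item $\tn{R_z(t,s)}$ is bounded for bounded $t,s$. The evolution $R$ acts on $\cV$, and $\hat R_z(t,s)\to R(t,s)$ strongly as $z\to0$. In case (A) the convergence is in norm.
\item $B_\pm$ is stable on $\cV$. Its spectral subspace for a compact subset of $\RR\setminus\{0\}$ is contained in $\cW_\half$. On this subspace $\|x_1\|\le C\|x\|_\cV$, with $C$ depending on the subset, and $U_\mu x\to x$ as $\mu\to0$.
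\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may take $t=+\infty$. An equivalence of norms on $\cW_\half$ passes to the dual and to the interpolated norms with the same constants. In case (B) we have $\|x\|^2_{\half,\mu}\simeq\|(L_*+\mu)^\half x_1\|^2+\|x_2\|^2$, and the claim follows.

In case (A), equip $\cW_0$ with $(x|y)_+=(x|QS_+y)$. The operators $B_+$ and $B_++Q(b\oplus0)$ have the same domain in $\cW_0$. By interpolation, $\cD(|B_+|^\half)=\cW_\half$, and there $(x|H_+x)=(x||B_+|x)_+$. Moreover,
\[
\|x_1\|^2\le C\|x\|_+^2\le C'\bigl((x|H_+x)+\|x_1\|^2\bigr).
\]
Hence $\|x\|_{\half,\mu}\simeq\|(|B_+|+\mu)^\half x\|_+$. The dual of the last norm is $\|(|B_+|+\mu)^{-\half}x\|_+$, and the midpoint norm is $\|x\|_+$.

(2) Apply \eqref{growth} to $H+\mu P$ and use (1).

(3), (4) In case (A) these are immediate, since $Z$ is bounded on $\cW_0$. In case (B),
\[
\tn{zZx}\le C\mu^{\frac34}\|x_1\|\le C\mu^\half\tn x.
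\]
So the local bound follows from (2) and the Dyson series. Let $\cY=\cK\oplus L_*^\half\cK\subset\cW_{-\half}$. This is the $Q$-dual of the norm $(x|Hx)^\half$, so by \eqref{energy} the operators $R(t,s)$ are bounded on $\cY$. The space $\cX=\cY\cap\cW_\half$ is therefore invariant. It is dense in $\cV$, and $U_\mu x\to x$ for $x\in\cX$. For such $x$, Duhamel's formula gives $\tn{(R_z-R)(t,s)x}=O(\mu^{\frac34})$. This proves (3).

Give $\cY$ the norm dual to $(x|H_+x)^\half$. Then $\e^{-\im tB_+}$ is a unitary group on $\cY$, and $\|B_+x\|_\cY^2=(x|H_+x)$ for $x\in\cW_\half$. So $B_+$ is self-adjoint and injective on $\cY$ with domain $\cX$, and $\|B_+x\|_\cY\simeq\|L_*^\half x\|_\cY$. By the Heinz inequality,
\[
(x|Q\sgn(B_+)x)=\||B_+|^\half x\|_\cY^2\simeq\|x\|_\cV^2.
\]
This is stability on $\cV$. The spectral subspaces in (4) lie in $\cX$, and $\|x_1\|\le C\|x\|_\cY$.
\end{proof}

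\subsection{Involutions at a fixed time}

The generator $B_z(t)$ is not self-adjoint, and $zZ$ need not be small compared with the bottom of the spectrum of $|B(t)|$. Nevertheless, its spectrum can be split uniformly in $z$.

\begin{lemma}\label{frozen}
For $|t|\ge T$, including $t=\pm\infty$, there are involutions $J_z(t)$ on $\cW_0$ with the following properties.
\begin{enumerate}
\item $\tn{J_z(t)}\le C$ and $\Re(x|QJ_z(t)x)\ge C^{-1}\tn x^2$.
\item $\tn{\dot J_z(t)}\le Cc(t)$, and $\tn{J_z(t)-J_z(\pm\infty)}\le C\delta(t)$ for $\pm t\ge T$. If $(\partial_t+\im B_z)w=0$ in $\cW_0$, then $(\partial_t+\im B_z)J_zw=\dot J_zw$.
\item $\hat J_z(\pm\infty)\to S_\pm$ strongly as $z\to0$. The convergence is in norm if $H_\pm$ is strongly stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tilde B=\e^{\im\pi/4}B_z(t)$. For $\tau\in\RR$ we have
\begin{equation}\label{coercive}
\Re\bigl(x\big|Q(\tilde B-\im\tau)x\bigr)=2^{-\half}\|x\|^2_{\half,\mu}.
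\end{equation}
By the Lax--Milgram lemma, $r(\tau)=(\tilde B-\im\tau)^{-1}$ exists and has norm at most $\sqrt2$ from $\|\cdot\|_{-\half,\mu}$ to $\|\cdot\|_{\half,\mu}$. The same is true of $r_\mu(\tau)=(B_{-\mu}(t)-\im\tau)^{-1}$. The difference $\tilde B-B_{-\mu}$ has norm at most $2$ in the opposite direction. The resolvent identity, written in both orders, gives $\|rx\|_{\half,\mu}\simeq\|r_\mu x\|_{\half,\mu}$. As $B_{-\mu}$ is self-adjoint, we conclude that
\begin{equation}\label{square}
\int_\RR\|r(\tau)x\|^2_{\half,\mu}\dif\tau\simeq\int_\RR\|r_\mu(\tau)x\|^2_{\half,\mu}\dif\tau=\pi\|x\|_{0,\mu}^2\simeq\tn x^2.
\end{equation}
The $Q$-adjoint $r^\dagger$ of $r$ satisfies \eqref{square} for the same reason. Suppose that $|(y|QXx)|\le a\|y\|_{\half,\mu}\|x\|_{\half,\mu}$, and that $r',r''$ are resolvent families of the above types, at times in the same half-line. Then
\begin{equation}\label{bilinear}
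\int_\RR\bigl|(y|Qr'(\tau)Xr''(\tau)x)\bigr|\dif\tau\le Ca\,\tn y\,\tn x.
\end{equation}

(1) Define
\begin{equation}\label{J}
J_z(t)=\lim_{n\to\infty}\frac1\pi\int_{-n}^nr(\tau)\dif\tau=\sgn B_{-\mu}+\frac1\pi\int_\RR r(B_{-\mu}-\tilde B)r_\mu\dif\tau.
\end{equation}
By \eqref{bilinear}, the limit exists weakly and $\tn{J_z(t)}\le C$. For fixed $z$, the operator $\tilde B$ on $\cW_0$ is a bounded perturbation of $\e^{\im\pi/4}B_{-\mu}$ without spectrum on the imaginary axis. Hence $r(\tau)=O(\langle\tau\rangle^{-1})$ on $\cW_0$, that is, $\tilde B$ is invertible and bisectorial. On its domain, \eqref{J} is the function $\sgn\Re$ of $\tilde B$ in the holomorphic functional calculus (see \cite{AMN}). Being bounded, it is an involution. By \eqref{coercive}, $\Re(x|Qrx)=2^{-\half}\|rx\|_{\half,\mu}^2$, so the lower bound follows from \eqref{square}.

(2) We have $\dot r=-r(\partial_t\tilde B)r$, and \eqref{bilinear} applies to $X=\partial_t\tilde B$ with $a=Cc(t)$. It also applies to $X=\tilde B(t)-\tilde B(\pm\infty)$ with $a=C\delta(t)$. If $w$ takes values in $\cW_\half$, then $(\partial_t+\im B_z)rw=\dot rw$, because $r$ commutes with $B_z$. Write this in Duhamel's form, integrate over $\tau$, and extend to $\cW_0$ by density.

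(3) Take $t=+\infty$ and $x$ in a spectral subspace as in Lemma~\ref{norms}(4). Put $r_0(\tau)=(\e^{\im\pi/4}B_+-\im\tau)^{-1}$. Then $\|(r_0(\tau)x)_1\|\le C\langle\tau\rangle^{-1}\|x\|_\cV$, and
\[
(J_z-S_+)x=\frac{\e^{\im\pi/4}}\pi\int_\RR r\,zZ\,r_0x\dif\tau.
\]
Also $|(y|Qr\,zZ\,r_0x)|\le C\mu^\half\|r^\dagger y\|_{\half,\mu}\|(r_0x)_1\|$. Hence \eqref{square} gives $\tn{(J_z-S_+)x}\le C\mu^\half\|x\|_\cV$. Such $x$ are dense in $\cV$, and $U_\mu\to1$ on them, so $\hat J_z\to S_+$ strongly. In the strongly stable case the bound on $r_0x$ holds for all $x\in\cW_0$ with a single constant.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{inout}]
The first claims follow from Lemma~\ref{norms}(2)--(4). For $T\le s\le s'$, Lemmas~\ref{frozen}(2) and \ref{norms}(2) give
\[
\tn{R_{-\mu}(s,s')J_{-\mu}(+\infty)R_{-\mu}(s',s)-J_{-\mu}(+\infty)}\le C\delta(s).
\]
Letting $\mu\to0$, we get $\|R(s,s')S_+R(s',s)-S_+\|\le C\delta(s)$ on $\cV$. Since $R$ is uniformly bounded, the limit $S_+(t)$ exists, is admissible, and satisfies
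\begin{equation}\label{Sclose}
\|S_+(s)-S_+\|\le C\delta(s),\qquad s\ge T.
\end{equation}
The other end is treated in the same way.
\end{proof}

\subsection{Uniform bounds and passage to the limit}

Let $z=\im\mu$ and $\Pi_z^{(\pm)}(t)=\half(1\pm J_z(t))$.

\begin{proposition}\label{uniform}
There is $T_1\ge T$, independent of $z$, such that
\begin{equation}\label{close}
\tn{\Pi_z^{(\mp)}(s)x}\le C\delta(s)\tn x,\qquad x\in\cZ_{\pm,z}(s),\quad\pm s\ge T_1.
\end{equation}
Moreover, $\tn{\Lambda_z^{(\pm)}(s)}\le C$ and $\tn{E_z(t,s)}\le C$ for all $t\neq s$.
\end{proposition}
\begin{proof}
Let $(\partial_t+\im B_z)w=0$ on an interval $[s,s']$ contained in one of the half-lines $|t|\ge T$. Put $v^\pm=\Pi_z^{(\pm)}w$. By Lemma~\ref{frozen} and \eqref{charge},
\[
\pm(v^\pm|Qv^\pm)\simeq\tn{v^\pm}^2,\qquad\ddt(v^\pm|Qv^\pm)\le Cc\,\tn{v^\pm}\,\tn w.
\]
Integrate forwards for $v^+$ and backwards for $v^-$. With suprema over $[s,s']$ and $\delta=\int_s^{s'}c$, we obtain
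\begin{equation}\label{dich}
\begin{aligned}
\sup\tn{v^+}&\le C\tn{v^+(s)}+C\delta\sup\tn w,\\
\sup\tn{v^-}&\le C\tn{v^-(s')}+C\delta\sup\tn w.
\end{aligned}
\end{equation}
If $\delta(T_1)$ is small, then on intervals in $|t|\ge T_1$
\begin{equation}\label{twosided}
\sup\tn w\le C\bigl(\tn{w(s)}+\tn{w(s')}\bigr).
\end{equation}
Suppose that $w(s)\in\cZ_{+,z}(s)$ and $s\ge T_1$. Then $w(s')\to0$ as $s'\to\infty$, and \eqref{dich} with \eqref{twosided} gives \eqref{close}.

After enlarging $T_1$, \eqref{close} implies
\begin{equation}\label{positive}
(x|Qx)\ge C^{-1}\tn x^2,\qquad x\in\cZ_{+,z}(s),
\end{equation}
for $s\ge T_1$. The charge of a solution does not increase, and $R_z$ is locally bounded. So \eqref{positive} extends to $s\ge-T_1$. In the same way $\cZ_{-,z}(s)$ is uniformly negative for $s\le T_1$. For every $s$, Lemma~\ref{angle} now gives $\tn{\Lambda_z^{(\pm)}(s)}\le C$.

Let $x\in\cZ_{+,z}(s)$ and $w=R_z(\cdot,s)x$. For $t\ge\max(s,-T_1)$,
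\[
\tn{w(t)}^2\le C(w(t)|Qw(t))\le C(x|Qx)\le C\tn x^2.
\]
For $s\le t\le-T_1$ the same bound follows from \eqref{twosided} on $[s,-T_1]$. This bounds $E_z(t,s)$ for $t>s$, and time reversal covers $t<s$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{LAP}]
We first compare the two splittings at a time $\tau\ge T_1$. Let $y\in\cW_0$ and $y_\pm=\Lambda_z^{(\pm)}(\tau)y$. The vector $y_-$ has non-positive charge, while $\Pi_z^{(+)}(\tau)y_-$ lies in a uniformly positive subspace. Their difference is $\Pi_z^{(-)}(\tau)y_-$. Lemma~\ref{angle}, followed by \eqref{close} for $y_+$, gives
\begin{equation}\label{compare}
\tn{\Lambda_z^{(-)}(\tau)y}\le C\tn{\Pi_z^{(-)}(\tau)y_-}\le C\tn{\Pi_z^{(-)}(\tau)y}+C\delta(\tau)\tn y.
\end{equation}

Now we work in $\cV$. Fix $s$ and $x\in\Ran(1+S_+(s))$. Take $\tau>\max(s,T_1)$ and put $y=R(\tau,s)x$. Then $S_+(\tau)y=y$ and $\|y\|\le C\|x\|$. By \eqref{Sclose} and Lemma~\ref{frozen}(2), (3),
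\[
\limsup_{z\to0}\|\hat\Pi_z^{(-)}(\tau)y\|\le C\delta(\tau)\|x\|.
\]
By Lemma~\ref{norms}(3), $x=\hat R_z(s,\tau)y+o(1)$. Therefore
\[
\hat\Lambda_z^{(-)}(s)x=-\hat E_z(s,\tau)\hat\Lambda_z^{(-)}(\tau)y+o(1).
\]
Prop.~\ref{uniform} and \eqref{compare} yield $\limsup_{z\to0}\|\hat\Lambda_z^{(-)}(s)x\|\le C\delta(\tau)\|x\|$. Since $\tau$ is arbitrary, $\hat\Lambda_z^{(-)}(s)x\to0$. Likewise $\hat\Lambda_z^{(+)}(s)\to0$ on $\Ran(1-S_-(s))$.

It follows that $\hat\Lambda_z^{(\pm)}(s)\to\Lambda^{\F(\pm)}(s)$ and $\hat E_z(t,s)\to E^\F(t,s)$ strongly. In the strongly stable case every limit above is uniform in $\|x\|\le1$, so the convergence is in norm.

Taking the upper right entry proves (1) in case (A). In case (B) we use in addition that $NE_{z,12}N=\Theta_\mu N\hat E_{z,12}N\Theta_\mu$, where $\Theta_\mu$ are contractions tending strongly to $1$.

For $K-\im\epsilon\rho$, statements (2) and (3) follow from Prop.~\ref{resolvent} and dominated convergence, because $\langle t\rangle^{-p}\in L^2(\RR)$. For $K+\im\epsilon\rho$ we pass to the complex conjugate of $\cK$. This replaces $W$ by $-\overline W$, preserves the assumptions, and interchanges positive and negative frequencies.
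\end{proof}

\section{The Klein--Gordon operator on curved spacetimes}

In this section we apply the abstract results to $M=\RR\times\Sigma$, with a smooth metric
\[
g=-\nu^2\mathrm dt^2+h_{ij}(\mathrm dx^i+\beta^i\mathrm dt)(\mathrm dx^j+\beta^j\mathrm dt)
\]
and smooth real potentials $A$ and $Y$. The operator
\[
K_g=|g|^{-\half}(D_\mu-A_\mu)|g|^\half g^{\mu\nu}(D_\nu-A_\nu)+Y
\]
acts in $L^2(M,\mathrm{vol}_g)$. Measuring tensors with $h(0)$, set
\[
c_g(t)=\sup_\Sigma\bigl(|\partial_t\nu|+|\partial_t\beta|+|\partial_th|+|\partial_tA|+|\partial_tY|\bigr).
\]

\begin{assumption}\label{geoass}
The metric $h(0)$ is complete, $h(t)\simeq h(0)$, $\nu\simeq1$, and $\sup_M|\beta|_h/\nu<1$. The quantities $Y$, $A_0$ and $A(t)-A(0)$ are bounded on $M$, and $\sup_s\int_s^{s+1}c_g<\infty$.
\end{assumption}

Causal curves then have bounded speed in $h(0)$. So $M$ is globally hyperbolic, and the causal future of a compact set has compact intersection with every time slab.

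Let $\cK=L^2(\Sigma,\mathrm{vol}_{h(0)})$, and let $L_*$ be the Friedrichs magnetic Laplacian of $h(0)$ and $A(0)$. Write $\mathrm{vol}_g=\rho\,\mathrm dt\,\mathrm{vol}_{h(0)}$. Then $K=\rho K_g$ has the form \eqref{K}, with
\[
\alpha^2=\frac{\nu^2}\rho,\quad W=-A_0-\beta^j(D_j-A_j),\quad(u|Lu)=\int_\Sigma\rho\,\bigl(|(D-A)u|_h^2+Y|u|^2\bigr)\,\mathrm{vol}_{h(0)}.
\]
By the Cauchy--Schwarz inequality, Assumption~\ref{basic} holds with $b$ large and $c\le Cc_g$. Keeping the weight $\rho$, rather than passing to half-densities, is what spares us all further derivatives of the metric.

\begin{theorem}\label{geo}
Suppose that Assumption~\ref{geoass} holds.
\begin{enumerate}
\item Under either condition of Thm.~\ref{ESA}, and in particular if $c_g\in L^1(\RR)$, the operator $K_g$ is essentially self-adjoint on $C_{\rm c}^\infty(M)$.
\item If $c_g\in L^1(\RR)$ and Assumption~\ref{stable} holds, then Thm.~\ref{LAP} applies to $(K_g-z)^{-1}=(K-z\rho)^{-1}\rho$. In case (A), for $p>\half$,
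\[
(K_g-\im\epsilon)^{-1}\to G^\F\rho,\qquad(K_g+\im\epsilon)^{-1}\to G^{\aF}\rho
\]
strongly from $\langle t\rangle^{-p}L^2(M)$ to $\langle t\rangle^pL^2(M)$. For strongly stable limits the convergence is in norm.
\end{enumerate}
\end{theorem}

The factor $\rho$ means that the propagators are integrated against $\mathrm{vol}_g$. The limits are strongly stable if, for example, $A_0=0$ and $Y\ge m^2>0$ for large $|t|$. Case (B) holds if $A=0$, $Y=0$, and $\Sigma$ is connected with infinite volume.

\begin{proof}
Since $\rho\simeq1$, we only have to show that $C_{\rm c}^\infty(M)$ is dense in $\cD_0$ in the graph norm. Let $u\in\cD_0$ be supported in $]s',s[$. Choose $f_n\in C_{\rm c}^\infty(]s',s[\times\Sigma)$ tending to $(K+b)u$ in $L^2$. For $t\le s$, let $u_n$ be the retarded solution of $(K+b)u_n=f_n$. It is smooth and supported in the causal future of $\operatorname{supp}f_n$ \cite[Ch.~3]{BGP}. By Duhamel's formula, its Cauchy data converge to those of $u$ in $\cW_\half$, uniformly on $[s',s]$. In particular they tend to zero at $s$.

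Continue $u_n$ by the null control at $s$. By Lemma~\ref{control}, $u_n\to u$ in the graph norm. The equation with the feedback \eqref{feedback} is normally hyperbolic, with the same light cones and with smooth coefficients for $t<s+1$. Hence $u_n$ has compact support in $M$. So $u_n$ is a compactly supported $H^1$ function with $Ku_n\in L^2$. By a partition of unity and Friedrichs' mollifier lemma, it is a limit of test functions in the graph norm.
\end{proof}

\section{Optimality}

In this section we show that none of the three conditions on $\gamma$ can be relaxed. Let $\eta$ be a smooth even function with bounded derivatives, vanishing on $[-1,1]$, such that
\[
0\le\eta\le\tfrac12,\qquad\eta\in L^2(\RR),\qquad\dot\eta\in L^1(\RR).
\]
Put $\gamma_\eta(t)=\exp\int_0^{|t|}\eta$. The functions equal to $a/|t|$ or $a/(|t|\log|t|)$ for large $|t|$ are typical examples.

\begin{theorem}\label{sharp}
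In each of the following statements the operator satisfies Assumption~\ref{basic} with $c-\eta\in L^1(\RR)$, so that $\gamma\simeq\gamma_\eta$, and $H(t)$ converges in norm to strongly stable limits.
\begin{enumerate}
\item If $\gamma_\eta$ is unbounded, there are an operator $K$ with $\cK=\CC^2$ and a test function $f$ such that $\Im(f|(K'-\im\epsilon)^{-1}f)\to\infty$ as $\epsilon\searrow0$, for every self-adjoint extension $K'$ of $K$.
\item If $\int_1^\infty\mathrm dt/(t\gamma_\eta)<\infty$, there is an operator $K$ that is not essentially self-adjoint.
\item Let $g=-\mathrm dt^2+(\mathrm dy+\eta(t)\sin(y-t)\,\mathrm dt)^2$ on $\RR\times(\RR/2\pi\mathbb Z)$. Then $-\Box_g+1$ is essentially self-adjoint on test functions if and only if $\int_1^\infty\mathrm dt/\gamma_\eta=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two examples share a building block. For $\omega\ge1$ let $e_\omega=(\cos\omega t,\sin\omega t)$ and $e_\omega^\perp=\dot e_\omega/\omega$. Let $\sigma_\omega$ be the reflection of $\CC^2$ that interchanges these vectors, so $\|\dot\sigma_\omega\|=2\omega$. With $\xi=\half\sgn(t)\eta$, set
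\[
\alpha^2=1-\xi\sigma_\omega/\omega,\qquad L=\omega^2(1+\xi\sigma_\omega/\omega),\qquad K_\omega=\partial_t\alpha^{-2}\partial_t+L.
\]
We may take $b=0$ and $c=c_0:=(\eta+|\dot\eta|)/(1-\eta)$, and $c_0-\eta$ is integrable. The function $\phi_\omega=\gamma_\eta^{-\half}e_\omega$ satisfies $\alpha^{-2}\dot\phi_\omega=\omega\gamma_\eta^{-\half}e_\omega^\perp$, and differentiating once more gives $K_\omega\phi_\omega=0$. Let $\chi_\ell(t)=\chi(t/\ell)$, where $\chi$ is real, smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\ell\ge1$ the function $K_\omega(\chi_\ell\phi_\omega)$ is real, and
\begin{equation}\label{cut}
|K_\omega(\chi_\ell\phi_\omega)|\le C\omega\ell^{-1}\gamma_\eta^{-\half}\,1_{\{|t|\le2\ell\}}.
\end{equation}

(1) Take $K=K_1$ and a test function $f$ with $(\phi_1|f)=1$. Since $\gamma_\eta\to\infty$, \eqref{cut} gives $\|(K+\im\epsilon)\chi_{1/\epsilon}\phi_1\|=o(\sqrt\epsilon)$. For $u_\epsilon=(K'-\im\epsilon)^{-1}f$ and small $\epsilon$ we have $((K+\im\epsilon)\chi_{1/\epsilon}\phi_1|u_\epsilon)=1$. Hence $\Im(f|u_\epsilon)=\epsilon\|u_\epsilon\|^2\to\infty$.

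(2) Let $\omega_n=2^n$, $\cK=\bigoplus_{n\ge0}\CC^2$ and $L_*=\bigoplus\omega_n^2$. Write $e_n=e_{\omega_n}$. Fix a small real $j\in C_{\rm c}^\infty(]-1,1[)$ with $\int j\ne0$. Put $K=\bigoplus K_{\omega_n}+V(t)$, where the only non-zero blocks of $V$ are
\[
V_{n,n+1}=V_{n+1,n}^*=\im j(t)\sqrt{\omega_n\omega_{n+1}}\,|e_n)(e_{n+1}|.
\]
These blocks are $O(|j|\omega_n)$ and their derivatives are $O(\omega_n^2)$. So $V$ is a small Lipschitz family of forms on $\cK_1$, and it changes $c_0$ only on $[-1,1]$.

Let $u_n=\omega_n^{-\half}\chi_{\omega_n}\phi_{\omega_n}$. On the support of $j$ we have $u_n=\omega_n^{-\half}e_n$. The two contributions to $(Vu)_n$ therefore cancel for $n\ge1$, while $(Vu)_0=\im je_0$. Put $f_n=K_{\omega_n}u_n+(Vu)_n$. By \eqref{cut},
\[
\|u\|^2+\|f\|^2\le C\sum_n2^{-n}\int_0^{2^{n+1}}\frac{\mathrm dt}{\gamma_\eta}\le C\int_0^\infty\frac{\mathrm dt}{(1+t)\gamma_\eta}<\infty.
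\]
The truncations $u^{(k)}=(u_0,\dots,u_k,0,\dots)$ lie in $\cD_0$ and converge to $u$. Moreover $Ku^{(k)}\to f$ in $L^2(\RR,\cK_{-1})$, because the two terms created at the cut have norm $O(\omega_k^{-\half})$ there. Elements of $\cD_0$ belong to $L^2(\RR,\cK_1)$, so $u\in\cD(K^*)$ and $K^*u=f$. But $\Im(u|f)=\int j\ne0$.

(3) Here $\nu=\rho=\alpha=1$, $L=D_y^2+1$ and $W=-\beta D_y$, with $\beta=\eta\sin(y-t)$. Again $b=0$ and $c=c_0$ are allowed, and all derivatives of $H$ are bounded. If the integral diverges, Thm.~\ref{geo}(1) applies.

Suppose that it converges. Choose $\varphi\in C_{\rm c}^\infty(\RR)$ with $\Im\int\overline\varphi\varphi'\ne0$, and for $t\ge0$ set
\[
u=\varphi\Bigl(\gamma_\eta(t)\tan\frac{y-t}2\Bigr).
\]
This function is smooth and satisfies $(\partial_t-\beta\partial_y)u=-\partial_yu$. Hence
\[
\Box_gu=\partial_y(\partial_t-\beta\partial_y+\partial_y)u=0.
\]
Its charge is $2\Im\int\overline u\,\partial_yu\dif y=2\Im\int\overline\varphi\varphi'\ne0$. Its support at time $t$ has length $O(1/\gamma_\eta(t))$, so $u$ is square integrable on $t\ge0$. Multiply $u$ by a smooth function of $t$ that vanishes for $t\le0$ and equals $1$ for $t\ge1$. The product $v$ lies in $L^2$, and $\Box_gv$ is a test function. By \eqref{green}, $\Im(v|\Box_gv)\ne0$. So the adjoint is not Hermitian.
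\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Amar} Amar, S.: Feynman propagators on exponentially decaying perturbations of stationary spacetimes with compact Cauchy surface. arXiv:2611.04133

\bibitem{AMN} Auscher, P., McIntosh, A., Nahmod, A.: Holomorphic functional calculi of operators, quadratic estimates and interpolation. Indiana Univ. Math. J. \textbf{46}, 375--403 (1997)

\bibitem{BGP} B\"ar, C., Ginoux, N., Pf\"affle, F.: Wave Equations on Lorentzian Manifolds and Quantization. European Mathematical Society (2007)

\bibitem{CL} Colin de Verdi\`ere, Y., Le Bihan, C.: On essential-selfadjointness of differential operators on closed manifolds. arXiv:2004.06937

\bibitem{DG} Derezi\'nski, J., Ga\ss, C.: Propagators in curved spacetimes from operator theory. arXiv:2409.03279

\bibitem{DS18} Derezi\'nski, J., Siemssen, D.: Feynman propagators on static spacetimes. Rev. Math. Phys. \textbf{30}, 1850006 (2018)

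\bibitem{DS} Derezi\'nski, J., Siemssen, D.: An evolution equation approach to linear quantum field theory. arXiv:1912.10692

\bibitem{GW} G\'erard, C., Wrochna, M.: The massive Feynman propagator on asymptotically Minkowski spacetimes. Amer. J. Math. \textbf{141}, 1501--1546 (2019)

\bibitem{JMS} Jia, Q., Molodyk, M., Sussman, E.: The essential self-adjointness of the wave operator on radiative spacetimes. Commun. Math. Phys. \textbf{407}, 36 (2026)

\bibitem{Kam} Kami\'nski, W.: Non-self-adjointness of the Klein--Gordon operator on a globally hyperbolic and geodesically complete manifold: an example. Ann. Henri Poincar\'e \textbf{23}, 4409--4427 (2022)

\bibitem{Kato} Kato, T.: Linear evolution equations of ``hyperbolic'' type. J. Fac. Sci. Univ. Tokyo Sect. I \textbf{17}, 241--258 (1970)

\bibitem{Lev} Levinson, N.: The asymptotic nature of solutions of linear systems of differential equations. Duke Math. J. \textbf{15}, 111--126 (1948)

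\bibitem{LM} Lions, J.-L., Magenes, E.: Non-Homogeneous Boundary Value Problems and Applications I. Springer (1972)

\bibitem{MV} Molodyk, M., Vasy, A.: The Feynman propagator for massive Klein--Gordon fields on radiative asymptotically flat spacetimes. arXiv:2510.04308

\bibitem{NT1} Nakamura, S., Taira, K.: Essential self-adjointness of real principal type operators. Ann. H. Lebesgue \textbf{4}, 1035--1059 (2021)

\bibitem{NT2} Nakamura, S., Taira, K.: Essential self-adjointness of Klein--Gordon type operators on asymptotically static, Cauchy-compact spacetimes. Commun. Math. Phys. \textbf{398}, 1153--1169 (2023)

\bibitem{Nen} Nenciu, G.: Linear adiabatic theory. Exponential estimates. Commun. Math. Phys. \textbf{152}, 479--496 (1993)

\bibitem{NW} von Neumann, J., Wigner, E.: \"Uber merkw\"urdige diskrete Eigenwerte. Phys. Z. \textbf{30}, 465--467 (1929)

\bibitem{Rus} Russell, D.L.: Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions. SIAM Rev. \textbf{20}, 639--739 (1978)

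\bibitem{Tai2} Taira, K.: Equivalence of classical and quantum completeness for real principal type operators on the circle. arXiv:2004.07547

\bibitem{Tai} Taira, K.: Limiting absorption principle and equivalence of Feynman propagators on asymptotically Minkowski spacetimes. arXiv:2012.07946

\bibitem{Vai} Vainerman, L.I.: Self-conjugacy of abstract differential operators of the hyperbolic type. Math. Notes \textbf{20}, 954--957 (1976)

\bibitem{Vasy} Vasy, A.: Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces. J. Spectr. Theory \textbf{10}, 439--461 (2020)

\bibitem{WZ} Wrochna, M., Zeitoun, R.: The wave resolvent for compactly supported perturbations of static spacetimes. arXiv:2204.08767
\end{thebibliography}

\end{document}
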